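\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remarks}[thm]{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{Forcing Isomorphism with a Countable Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Forcing can make two different models of a theory isomorphic without
collapsing any cardinal. This always happens for the countable theories
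that are not \emph{classifiable} in Shelah's sense \cite{Sh}: those that are
unsuperstable, or have the dimensional order property (DOP), or have the
omitting types order property (OTOP). We write $\cc$ for $2^{\aleph_0}$ and
use the terminology of \cite{BLS}.

\begin{defn}
Structures are \emph{potentially isomorphic} when some ccc forcing makes them
isomorphic.
\end{defn}

Baldwin, Laskowski and Shelah \cite{BLS} proved that a complete theory of size
at most $\cc$ with any of the three properties above has non-isomorphic,
potentially isomorphic models of size $\cc$. In the unsuperstable case their
theorem applies to pseudoelementary classes. They also found a classifiable
theory with such a pair. The later papers \cite{LS,Twins} quote the theorem and
turn to other theories and other forcings. We know of no second proof.

We give a simpler proof of the full theorem. Like the original, it uses Skolem
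hulls of trees and forces with finite partial isomorphisms. There are three
changes.
\begin{enumerate}
\item The conditions are finite pieces of members of one countable group. The
chain condition is then immediate, and a condition is extended by one
composition. This removes both case analyses from the main lemma of \cite{BLS}.
\item The index tree is recovered from its hull by looking at automorphisms.
One argument serves for all three kinds of theory, with no dimension
quantifiers and no absoluteness. Counting then replaces diagonalization, and
gives $2^{\cc}$ models instead of two.
\item In the unsuperstable case an ultrafilter supplies the required symmetry,
so no partition theorem for trees is used.
\end{enumerate}

Several ingredients are borrowed. Matching countable dense pieces by finite
conditions is the idea behind the forcing of \cite{BLS}; see also \cite{BB} for
homeomorphisms of the Cantor set. Counting the images of a small set is a usual
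step in many-model arguments \cite[Ch.~VIII]{Sh}. The ultrafilter construction
adapts the familiar one of indiscernibles by iterated ultrapowers, due to
Gaifman. The passage from DOP or OTOP to an ordered sequence of indiscernibles
is Shelah's \cite[X \S2, XII \S4]{Sh}; we include a proof.

Section~1 proves the theorem. Section~2 obtains the classifiable example from
an explicit map. We do not treat the extension of that example to weakly
minimal theories in \cite{BLS}.

\section{Non-classifiable theories}

We first describe $2^{\cc}$ index trees, any two of which can be forced to be
isomorphic. We then give a criterion for their hulls to be mostly
non-isomorphic, and verify it for each kind of theory.

\begin{notation}\mbox{}
\begin{enumerate}
\item Order $I=\Z^{\le\omega}$ lexicographically, with each sequence preceding
its proper extensions. Finite sequences are \emph{nodes} and infinite ones are
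\emph{branches}. For a nonempty node $s$, let $s^+$ be the result of adding $1$
to its last entry. For a set $A$ of branches, let $A^*=A\cup\Z^{<\omega}$.
\item Given a node $s$ and an eventually constant $\rho\in\Z^\omega$, let
$\tau_{s,\rho}$ be the permutation of $I$ that fixes all sequences not
extending $s$ and satisfies
\[ \tau_{s,\rho}(s\cat x)=s\cat(x+\rho), \]
where $\rho$ is truncated to the length of $x$. These maps generate a countable
group $G$, which preserves lengths, initial segments and the order.
\end{enumerate}
\end{notation}

\begin{defn}
A set $A$ of branches is \emph{ample} if it is closed under changing finitely
many entries, and every branch differs from some member of $A$ by an eventually
constant sequence.
\end{defn}

In the group $\Z^\omega$ modulo finite changes, the eventually constant
sequences form a copy of $\Z$ with $\cc$ cosets. Ample sets correspond to the
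subsets that meet every coset. So there are $2^{\cc}$ ample sets, each of size
$\cc$.

\begin{mainlemma}\label{force}
For ample $A$ and $B$, a $\sigma$-centered forcing adds a bijection
$f:A^*\to B^*$, each finite part of which is contained in a member of $G$.
\end{mainlemma}

\begin{proof}
Force with the finite partial maps from $A$ to $B$ that are contained in a
member of $G$, ordered by extension. The conditions contained in a given $g$
are closed under finite unions. Since $G$ is countable, the forcing is
$\sigma$-centered, and hence ccc.

Let $p\subseteq g$ be a condition and let $\eta\in A\setminus\dom p$. As
$g(\eta)\notin\ran p$, some finite initial segment $s$ of $g(\eta)$ has no
extension in $\ran p$. Choose $\nu\in B$ with $\nu-g(\eta)$ eventually
constant. After a finite change, $\nu$ extends $s$. Then
$\nu=\tau_{s,\rho}(g(\eta))$ for some $\rho$, and
\[ p\cup\{(\eta,\nu)\}\subseteq\tau_{s,\rho}\circ g . \]
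Ranges are extended symmetrically, so the generic map is a bijection
$f:A\to B$. Every node has extensions in both $A$ and $B$, and $G$ preserves
initial segments. Thus $f(\eta|n)=f(\eta)|n$ extends $f$ as required.
\end{proof}

\begin{defn}
Let $L\subseteq L_1$ with $|L_1|\le\cc$, and let $T_1$ be an $L_1$-theory with
Skolem functions. An \emph{invariant tree} is a family
$\langle a_t:t\in I\rangle$ of finite tuples in a model of $T_1$ such that
$a_t\mapsto a_{g(t)}$ is $L_1$-elementary for every $g\in G$.

For ample $A$, let $M_A$ be the Skolem hull of $\{a_t:t\in A^*\}$. A finite
tuple $c$ \emph{marks} a branch $\eta$ in $M_A$ if, for every $n\ge1$, no
$L$-automorphism of $M_A$ fixing $c$ sends $a_{\eta|n}$ to $a_{(\eta|n)^+}$.
\end{defn}

\begin{prop}\label{count}
Suppose that, for a given invariant tree, $a_\eta$ marks $\eta$ in $M_A$
whenever $A$ is ample and $\eta\in A$. Then the $M_A$ have size $\cc$ and are
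pairwise potentially isomorphic as $L_1$-structures, while their $L$-reducts
fall into $2^{\cc}$ isomorphism classes.
\end{prop}

\begin{proof}
For $f$ as in Lemma~\ref{force}, the map $a_t\mapsto a_{f(t)}$ is elementary,
since each finite part of it is. So it extends to an isomorphism
$M_A\to M_B$.

Now work in the ground model. Let $c$ lie in the hull of $\{a_t:t\in F\}$,
where $F\subseteq A^*$ is finite, and let $\eta$ be a branch outside $F$.
Choose $n$ so that $\eta|n$ has no extension in $F$. The map
$\tau_{\eta|n,(1,0,0,\dots)}$ permutes $A^*$, fixes $F$ pointwise, and sends
$s=\eta|(n+1)$ to $s^+$. The induced automorphism of $M_A$ shows that $c$ does
not mark $\eta$. Thus each tuple marks only finitely many branches, and
\[ A=\{\eta:\text{some finite tuple marks $\eta$ in $M_A$}\}. \]
In particular $M_A$ has size exactly $\cc$.

This description of $A$ mentions only $M_A|L$ and the countably many tuples
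$a_s$ indexed by nodes. So if $h:M_A|L\to N$ is an isomorphism, then $A$ is
determined by $N$ and $\langle h(a_s):s\in\Z^{<\omega}\rangle$. A given $N$ of
size $\cc$ has only $\cc^{\aleph_0}=\cc$ such families. Hence each isomorphism
class accounts for at most $\cc$ of the $2^{\cc}$ ample sets.
\end{proof}

\begin{thm}\label{unss}
Let $T$ be a complete unsuperstable $L$-theory, and let $T_1\supseteq T$ be a
consistent theory in a language $L_1\supseteq L$ of size at most $\cc$. Then
$T_1$ has $2^{\cc}$ pairwise potentially isomorphic models of size $\cc$ whose
$L$-reducts are pairwise non-isomorphic.
\end{thm}

\begin{proof}
Add Skolem functions to $T_1$. We use the tree characterization of
unsuperstability (\cite[VII.3.5(2)]{Sh}; it is the definition in
\cite[\S1]{E59}). There are $L$-formulas $\varphi_n$ and finite tuples $b_t$
for $t\in\omega^{\le\omega}$, with length depending only on the length of $t$,
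such that for $\nu\in\omega^\omega$ and $n,i<\omega$,
\[ \models\varphi_{n+1}(b_\nu,b_{(\nu|n)\cat i})
   \quad\text{if and only if}\quad i=\nu(n). \]
By compactness we may take the $b_t$ in a model of $T_1$.

Fix a nonprincipal ultrafilter on $\omega$, and read $\forall^*i$ as ``for a
set of $i$ in the ultrafilter''. Attach to each nonempty node $s$ a variable
$i_s$ ranging over $\omega$. For $t\in I$ and $m<\omega$, let $t[m]$ be the
sequence $(i_{t|1},i_{t|2},\dots)$, of the same length as $t$, with all entries
after the first $m$ replaced by $0$. Put an $L_1$-formula
$\psi(x_{t_1},\dots,x_{t_k})$ into $\Sigma$ if
\[ \forall^*m\ \forall^*i_{s_1}\cdots\forall^*i_{s_l}\quad
   \models\psi(b_{t_1[m]},\dots,b_{t_k[m]}), \]
where $s_1<\dots<s_l$ list the nonempty initial segments of $t_1,\dots,t_k$ of
length at most $m$.

The quantifier $\forall^*$ commutes with Boolean connectives and can be dropped
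when vacuous. So $\Sigma$ is a complete type consistent with $T_1$. Let
$\langle a_t:t\in I\rangle$ realize it. Applying $g\in G$ to $t_1,\dots,t_k$
only renames the bound variables, keeping their order. Hence this is an
invariant tree.

Let $\eta$ be a branch and $s=\eta|n$ with $n\ge1$. If $m\ge n$ and
$i_s\ne i_{s^+}$, then $\varphi_n(b_{\eta[m]},b_{s[m]})$ holds and
$\varphi_n(b_{\eta[m]},b_{s^+[m]})$ fails. As the ultrafilter is nonprincipal,
\[ \models\varphi_n(a_\eta,a_s)\wedge\neg\varphi_n(a_\eta,a_{s^+}). \]
So $a_\eta$ marks $\eta$ in $M_A$ whenever $\eta\in A$, and
Proposition~\ref{count} applies.
\end{proof}

For DOP and OTOP the invariant tree will simply be an indiscernible sequence
indexed by $I$. We need long sequences ordered by a relation that automorphisms
preserve. OTOP provides these by definition. For DOP they come from Shelah's
coding by dimensions \cite[X.2.4, X.2.5]{Sh}. A version of this coding is
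quoted in \cite{BLS}; we derive the one we need from the definition.

\begin{notation}\label{dopnot}
Let $T$ be superstable. We write $\ind{}$ for nonforking independence and take
$\acl$ in $T^{\rm eq}$. An \emph{a-model} is a model realizing all strong types
over its finite subsets. Besides the calculus of forking and orthogonality, we
use the existence of an a-prime model $N$ over any set $X$, and two of its
standard properties \cite[IV \S\S3--4, in particular IV.4.9(2)]{Sh}:
\begin{enumerate}
\item for each finite $c\subseteq N$ there is a finite $X_0\subseteq X$ with
$\stp(c/X_0)\vdash\tp(c/X)$;
\item $N$ contains no uncountable set of indiscernibles over $X$.
\end{enumerate}

Suppose $T$ has DOP. That is \cite[X.2.2]{Sh}, there are a-models
$N_0\subseteq N_1,N_2$ with $N_1\ind{N_0}N_2$, and a nonalgebraic type over the
a-prime model $N$ over $N_1N_2$ that is orthogonal to $N_1$ and to $N_2$. This
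type is the nonforking extension of a stationary type $p$ over a finite tuple
$c\subseteq N$. Choose finite $u\subseteq N_1$, $v\subseteq N_2$ and
$e\subseteq N_0$ with
\[ \stp(c/uv)\vdash\tp(c/N_1N_2)\qquad\text{and}\qquad uv\ind{e}N_0 . \]
Enlarge the tuples so that $e$ is part of both $u$ and $v$, and $uv$ is part of
$c$. Note that $u\ind{e}v$.

A \emph{witness} for a pair $(u',v')$ consists of a tuple $c'$ with
$c'u'v'\equiv cuv$ and a Morley sequence of length $\omega_1$ in $p_{c'}$, the
conjugate of $p$ over $c'$.
\end{notation}

\begin{lemma}[Shelah]\label{dop}
In this setting, for every infinite cardinal $\kappa$ there is a model $M$ with
tuples $u_\alpha,v_\alpha$ $(\alpha<\kappa)$ such that $M$ contains a witness
for $(u_\alpha,v_\beta)$ exactly when $\alpha<\beta$.
\end{lemma}

\begin{proof}
We begin with the reason that unwanted witnesses will not appear.

\smallskip\noindent\textbf{Claim.}
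\emph{Suppose $e\subseteq W\subseteq Y\cap Z$, $u\subseteq Y$, $v\subseteq Z$,
$uv\ind{e}W$ and $Y\ind{W}Z$. Then $J\ind{c}YZ$ for every Morley sequence $J$
in $p$.}

\smallskip
First let $(W,Y,Z)=(N_0,N_1,N_2)$. From $c\ind{uv}N_1N_2$ we get $N_1\ind{u}c$
and $N_2\ind{N_0v}cN_1$. Orthogonality of $p$ to $N_1$ gives $J\ind{c}N_1$.
Orthogonality to $N_2$ then gives $J\ind{cN_1}N_2$, so $J\ind{c}N_1N_2$.

In general we may assume that $W,Y,Z$ are finite, by finite character and
superstability. It suffices to move $YZ$ into $N_1N_2$ by an automorphism
fixing $c$. Observe that if $B,C,D$ are finite, $D\ind{B}C$, and $B$ lies in an
a-model, then $D$ can be moved into that model over $\acl(BC)$. Indeed, the
model contains an infinite Morley sequence in $\stp(D/B)$, and some term of it
is independent from $C$ over $B$. Apply this in turn to
\[ W\ind{e}uv,\qquad Y\ind{uW}v,\qquad Z\ind{vW}Y, \]
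each time replacing $W,Y,Z$ by their images. This moves $W$ into $N_0$, then
$Y$ into $N_1$, then $Z$ into $N_2$, while fixing $\acl(uv)$. The image of $c$
therefore realizes $\tp(c/N_1N_2)$, and an automorphism over $N_1N_2$ returns
it to $c$. The Claim follows.

\smallskip
Let $\langle u_\alpha:\alpha<\kappa\rangle$ be a Morley sequence in
$\stp(u/e)$, and put $W_\beta=e\cup\bigcup_{\alpha<\beta}u_\alpha$ for
$\beta\le\kappa$. By recursion on $\beta<\kappa$, choose $v_\beta$ realizing
$\stp(v/e)$ with $v_\beta\ind{e}W_\beta$. For $\alpha<\beta$ we have
$u_\alpha v_\beta\equiv uv$. So there is a set
$Z_\beta\supseteq W_\beta v_\beta$ containing a witness for each of these
pairs. Moving $v_\beta$ and $Z_\beta$ over $\acl(W_\beta)$, arrange that
$Z_\beta\ind{W_\beta}W_\kappa\cup\bigcup_{\gamma<\beta}Z_\gamma$. The $Z_\beta$
are then independent over $W_\kappa$, so
\[ Z_\beta\ind{W_\beta}Y_\beta,\qquad\text{where }
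   Y_\beta=W_\kappa\cup\bigcup_{\gamma\ne\beta}Z_\gamma . \]

Let $M$ be a-prime over $X=\bigcup_\beta Z_\beta$. Suppose that it contains a
witness $(c',J)$ for $(u_\alpha,v_\beta)$ with $\alpha\ge\beta$. Then
$u_\alpha v_\beta\ind{e}W_\beta$. After an automorphism taking $c'$ to $c$, the
Claim applies to $(W_\beta,Y_\beta,Z_\beta)$, and it gives $J\ind{c'}X$. So $J$
is an uncountable set of indiscernibles over $X$ in $M$, which is impossible.
\end{proof}

\begin{thm}\label{order}
Let $T$ be a complete $L$-theory with DOP or OTOP, where $|L|\le\cc$. Then $T$
has $2^{\cc}$ models of size $\cc$ that are pairwise potentially isomorphic and
pairwise non-isomorphic.
\end{thm}

\begin{proof}
Theorem~\ref{unss} leaves only the superstable case. Let
$\kappa=\beth_{(2^{\cc})^+}$. There is a model $M$ with finite tuples
$b_\alpha$ $(\alpha<\kappa)$ such that $(b_\alpha,b_\beta)$ has a witness in $M$
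exactly when $\alpha<\beta$. For OTOP this is the definition
\cite[XII \S4]{Sh}: a witness is a finite tuple realizing
$q(z,b_\alpha,b_\beta)$, for a fixed $L$-type $q$. For DOP, take
$b_\alpha=u_\alpha v_\alpha$ from Lemma~\ref{dop}, where a witness for
$(u'v',u''v'')$ means one for $(u',v'')$. In both cases being a witness is
expressed by an $L$-type.

Expand $M$ by at most $\aleph_1$ functions of $(x,y)$ whose values form a
witness for $(x,y)$ whenever $M$ has one. In the DOP case, also add
tuple-valued functions $f_n$ $(n<\omega)$ with the following property. If
$c'\equiv c$ and $M$ has no uncountable Morley sequence in $p_{c'}$, then
$\{f_n(c'):n<\omega\}$ includes a maximal one in $M$. Finally add Skolem
functions. The resulting language $L_1$ has size at most $\cc$.

We use Morley's method in its standard form (\cite[VII \S5]{Sh},
\cite[Lemma 7.2.12]{TZ}). Given a sequence of length $\kappa$ in a language of
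size at most $\cc$, there is an indiscernible sequence of any prescribed order
type, each of whose finite increasing subsequences has the type of an
increasing subsequence of the given one. Obtain $\langle a_t:t\in I\rangle$ in
this way from the $b_\alpha$. It is an invariant tree, since $G$ preserves the
order. We claim that for ample $A$ and distinct $s,t\in A^*$,
\begin{equation}\label{eq}
 (a_s,a_t)\text{ has a witness in }M_A\quad\text{if and only if}\quad s<t .
\end{equation}

If $s<t$, the added functions provide a witness. Suppose $s>t$. Any finite
tuple $w$ from $M_A$ is given by terms in finitely many generators. So the
$L_1$-type of $wa_sa_t$ is realized in $M$ by some $w'b_\alpha b_\beta$ with
$\alpha>\beta$. This rules out a witness in the OTOP case.

In the DOP case, suppose that $(c',J)$ is a witness. Since $J$ is uncountable
and $T$ is superstable, some $d\in J$ is independent from
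$\{f_n(c'):n<\omega\}$ over $c'$. Take $w=c'd$ and write $w'=c''d'$. As
$(b_\alpha,b_\beta)$ has no witness in $M$, the $f_n(c'')$ include a maximal
Morley sequence in $p_{c''}$ in $M$. But $d'$ extends that sequence. This
contradiction proves \eqref{eq}.

For $\eta\in A$ and $n\ge1$ we have $\eta|n<\eta<(\eta|n)^+$. Since
$L$-automorphisms preserve witnesses, \eqref{eq} shows that $a_\eta$ marks
$\eta$ in $M_A$. Now apply Proposition~\ref{count}.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item In either theorem one ccc forcing makes all the models isomorphic. Take
the finite support product of the forcings of Lemma~\ref{force}; it is ccc
because its factors are $\sigma$-centered.
\item Witnesses of length $\omega_1$ keep $|L_1|\le\cc$ even when $|L|=\cc$.
The construction in \cite{BLS} uses dimension $|L|^+$ and refers to
\cite[X.2.5B]{Sh} for a smaller language.
\end{enumerate}
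\end{remarks}

\section{A classifiable example}

The classifiable example of \cite{BLS} is the theory $FER_\omega$ of
equivalence relations $E_n$ $(n<\omega)$, where $E_0$ has one class and each
$E_n$-class is the union of two $E_{n+1}$-classes. The proof there builds a
rigid model by transfinite recursion and analyzes a second forcing. Both steps
can be avoided by adapting an observation of Laskowski and Shelah \cite{LS}:
any new real makes the orders $\mathbb R$ and $\mathbb R\setminus\{0\}$ of the
ground model isomorphic.

\begin{thm}
$FER_\omega$ has two non-isomorphic models of size $\cc$ that become isomorphic
in every extension containing a new real, in particular after Cohen forcing.
\end{thm}

\begin{proof}
Let $M$ be the set $2^\omega$ of the ground model, where $E_n(x,y)$ means
$x|n=y|n$. Let $N$ be $M$ without the zero sequence. Both are models of
$FER_\omega$. In the ground model, every decreasing sequence of classes has
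nonempty intersection in $M$. This fails in $N$, so they are not isomorphic.

Let $r\in2^\omega$ be new. For $x\in M$, let $n(x)$ be the first place where
$x$ differs from $r$. Obtain $f(x)$ from $x$ by replacing its first $n(x)+1$
entries with $0^{n(x)}1$. For each $n$, this maps $\{x\in M:n(x)=n\}$
bijectively onto the set of members of $N$ that begin with $0^n1$. So $f$ is a
bijection from $M$ to $N$.

The map $f$ preserves the first place at which two sequences differ. This is
clear when $n(x)=n(y)$. When $n(x)<n(y)$, that place is $n(x)$ both for $x,y$
and for $f(x),f(y)$. Hence $f$ is an isomorphism.
\end{proof}

\end{document}
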